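# A short proof that Stackelberg–Pareto synthesis is NEXPTIME-complete and fixed-parameter tractable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruyère, Raskin and Tamines showed that Stackelberg–Pareto synthesis is NEXPTIME-complete and fixed-parameter tractable for reachability and parity objectives. We give a short proof. Both upper bounds follow from one lemma: a positive instance is certified by a tree of payoffs whose size does not depend on the arena. Both lower bounds follow from one reduction from dependency quantified Boolean formulas. The reduction also shows that the problem is NEXPTIME-complete for co-Büchi objectives, a case left open in earlier work.

## 1. Introduction

### The problem

A *game* $G$ consists of a finite directed graph without dead ends, a partition of its vertices between Player 0 and Player 1, an initial vertex $v_0$, and *objectives* $\Omega_0,\Omega_1,\dots,\Omega_t$, which are sets of infinite paths. We write $|G|$ for the input size. We use three kinds of objectives.

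- *Reachability:* the path visits a given set of *targets*.
- *Parity:* for a given function $c$ from vertices to $\mathbb N$, the least *priority* $c(v)$ seen infinitely often is even.
- *Co-Büchi:* the path visits a given set of *bad* vertices only finitely often. This is the parity objective with priority 1 on bad vertices and 2 elsewhere.

A *play* is an infinite path, starting at $v_0$ unless we say otherwise. It is *won* if it lies in $\Omega_0$, and *lost* otherwise. Its *payoff* is the set of those $i\in\{1,\dots,t\}$ for which it lies in $\Omega_i$.

A *strategy* $\sigma$ of Player 0 chooses a successor after each finite path that ends in one of his vertices. A *$\sigma$-play* is a play that obeys these choices. We call $\sigma$ a *solution* if every $\sigma$-play whose payoff is inclusion-maximal among $\sigma$-plays is won. Equivalently:

> **(S)** The payoff of every lost $\sigma$-play is strictly contained in the payoff of some $\sigma$-play.

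The *Stackelberg–Pareto synthesis problem* (SPS) asks whether a given game has a solution.

**Theorem** (Bruyère, Raskin and Tamines [1]). *Consider games whose objectives are all reachability objectives or all parity objectives.*

**(a)** *In both cases SPS is NEXPTIME-complete.*

**(b)** *SPS is fixed-parameter tractable (FPT). The parameter is $t$ for reachability. For parity, the parameters are $t$ and the largest priority $d$ in the game.*

**(c)** *For reachability objectives on trees, with self-loops at the leaves, SPS is NP-complete.*

In (b), $d$ also bounds the priorities of Player 0, as it does in the proof in [1]. Appendix A shows that this is necessary unless FPT = W[1].

### Previous proofs

The simplest proof we know is that of [1]. Its extended version [2] follows the same plan and treats more objectives. The membership argument is adapted to quantitative reachability in [3]. The proof of (a) and (b) has three separate parts.

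1. **FPT.** The arena is made binary. A Challenger–Prover game is built, whose vertices carry sets of payoffs. Its winning condition is then encoded separately for reachability and for parity.
2. **Membership.** Every solution is turned into one with exponential memory. This requires memory bounds for punishing strategies, a decomposition of witness plays into regions, and a compaction of each section. The strategy is then guessed and verified. Both [1] and [2] point out that their FPT algorithm does not give membership, and that their NEXPTIME algorithm is not FPT.
3. **Hardness.** Succinct Dominating Set is reduced to Succinct Set Cover, which is reduced to SPS for reachability. A second, more elaborate arena handles parity.

For co-Büchi objectives, [2] shows that SPS is NP-hard and in NEXPTIME.

### What is new

- **One lemma gives both upper bounds** (Section 2). We record only the pattern in which the witness plays branch apart. Guessing this pattern gives NEXPTIME, and enumerating it gives FPT. We need no Challenger–Prover game, no bound on memory and no compaction of plays.
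- **One reduction gives both lower bounds** (Section 3). It has no intermediate problem, and Player 1's only objectives are the literals of the input formula. A single correctness proof covers reachability and parity. It also avoids a gap in the parity reduction of [1], described in Appendix B.
- **SPS is NEXPTIME-complete for co-Büchi objectives**, that is, already with priorities 1 and 2. To our knowledge this result is new.

We keep several ideas from [1]: one witness play for each maximal payoff, punishment after a deviation, literals as objectives, and chains of diamonds as counters. Dependency quantified formulas were used for lower bounds on multi-objective stochastic games in [4]. We do not improve the running time for reachability: our dependence on $t$ is $2^{O(t2^t)}$, against $2^{O(2^t)}$ in [1].

### Results used

Besides bipartite matching and the NP-hardness of SAT, the proof uses two standard facts. They replace the results on Boolean Büchi games and on Succinct Dominating Set that are cited in [1].

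**Fact M** [5]. *In a zero-sum Muller game, each vertex carries a set of colours, and a table lists the sets of colours seen infinitely often that are winning for Player 0. With $n$ vertices and $k$ colours, the set of vertices from which Player 0 has a winning strategy can be computed in time $(k^kn)^{O(1)}$.*

A *dependency quantified Boolean formula* (DQBF) consists of a set $X$ of variables, further variables $y_1,\dots,y_m$, sets $D_1,\dots,D_m\subseteq X$, and a CNF formula $\varphi$ over all these variables. It is *true* if there are functions $f_i\colon\{0,1\}^{D_i}\to\{0,1\}$ such that $\varphi$ holds under every assignment $\alpha$ with $\alpha(y_i)=f_i(\alpha|_{D_i})$ for all $i$.

**Fact D** [6]. *Deciding whether a DQBF is true is NEXPTIME-hard.*

A simple proof of Fact D is given in [7]. The restriction to CNF is harmless: apply Tseitin's transformation and let the new variables depend on all of $X$.

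## 2. The upper bounds

We start with parity objectives. Adding or removing a finite prefix then changes neither the payoff of a play nor whether it is won.

Given a set $P$ of payoffs, call a play *good* if it is won or its payoff is strictly contained in a member of $P$. Let $W$ be the set of vertices from which Player 0 has a strategy all of whose plays are good. Such a strategy keeps this property when it is continued after a finite prefix of one of its plays. Therefore:

> **(W)** The plays of such a strategy stay in $W$. In particular, every vertex of $W$ has a successor in $W$, and Player 1 cannot move out of $W$.

A *payoff tree* is a finite rooted tree whose leaves are labelled by distinct payoffs and whose internal nodes have at least two children. Given a payoff tree, let $P$ be its set of labels and define $W$ as above. Working upwards from the leaves, define a set $A_s\subseteq W$ for each node $s$.

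- If $s$ is a leaf with label $p$, then $v\in A_s$ when some infinite path from $v$ inside $W$ is won and has payoff $p$.
- If $s$ has children $s_1,\dots,s_r$, then $v\in A_s$ when some path inside $W$, possibly of length zero, leads from $v$ to a vertex of Player 1 that has distinct successors $u_1\in A_{s_1},\dots,u_r\in A_{s_r}$.

**Lemma 1.** *The game has a solution if and only if $v_0\in A_{\mathrm{root}}$ for some payoff tree.*

*Proof.* ($\Rightarrow$) Let $\sigma$ be a solution, and let $P$ be the set of maximal payoffs of $\sigma$-plays. Every $\sigma$-play is good, so all of them stay in $W$. For each $p\in P$ choose a $\sigma$-play $\rho_p$ with payoff $p$. This play is won.

Merge the common prefixes of the plays $\rho_p$ to obtain a tree with $|P|$ infinite branches. Since all these plays obey $\sigma$, the tree branches only at vertices of Player 1. Cut it just after each branching point. The pieces are paths inside $W$, and they form the nodes of a payoff tree:

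- An infinite piece is a suffix of some $\rho_p$. It is a leaf, and we label it $p$.
- A finite piece ends in a vertex of Player 1. Its children start at two or more distinct successors of that vertex.

By induction from the leaves, the first vertex of each piece $s$ lies in $A_s$. The root piece starts at $v_0$.

($\Leftarrow$) We prove the following by induction on $s$. From every $v\in A_s$, Player 0 has a strategy all of whose plays are good, and under which every label in the subtree of $s$ is the payoff of some play.

Player 0 follows the path that witnesses $v\in A_s$. If this path is finite and Player 1 moves from its end to $u_j$, then Player 0 switches to the strategy given by induction for $s_j$ and $u_j$. This is unambiguous because the $u_j$ are distinct. If Player 1 leaves the path in any other way, the new vertex lies in $W$ by (W), and Player 0 switches to a strategy all of whose plays are good.

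Every resulting play either has a good suffix or, when $s$ is a leaf, is the witnessing path, which is won. So every play is good. The required payoffs are supplied by the witnessing path when $s$ is a leaf, and by induction otherwise.

At the root we obtain a strategy from $v_0$ under which every play is good and every member of $P$ is the payoff of a play. This strategy satisfies (S). ∎

**Testing a tree.** A payoff tree has at most $2^t$ leaves. It therefore has fewer than $2^{t+1}$ nodes and can be written with $O(t2^t)$ bits.

Let $c_i$ be the priority function of $\Omega_i$. Give each vertex $v$ the colours $(i,c_i(v))$ for $0\le i\le t$, and let $k>t$ be the total number of colours. The colours that a play sees infinitely often determine its payoff and whether it is won. Hence:

- Fact M computes $W$.
- For a leaf $s$, Fact M computes $A_s$: restrict the graph to $W$ and give every vertex to Player 0.
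- For an internal node $s$, bipartite matching decides which vertices of Player 1 have suitable successors $u_1,\dots,u_r$. A backward search inside $W$ then gives $A_s$.

So one tree can be tested in time $(k^k|G|)^{O(1)}$.

**Parity.** Since $k\le|G|$, guessing a tree and testing it puts SPS in NEXPTIME. Trying all trees takes time
$$2^{O(t2^t)}\,(k^k|G|)^{O(1)}.$$
This is an FPT bound, because $k\le(t+1)(d+1)$.

**Reachability.** Add to each vertex the set $I\subseteq\{0,\dots,t\}$ of objectives whose targets have been visited so far. Let $c_i(v,I)$ be 0 if $i\in I$ and 1 otherwise. Plays and strategies of the two games correspond, and the correspondence preserves payoffs and winning. The resulting parity game has size $2^{O(t)}|G|$ and $k\le 2t+2$ colours. A tree is therefore tested in time $(t+1)^{O(t)}|G|^{O(1)}$. Again, guessing gives NEXPTIME and enumerating gives FPT.

This proves (b) and the upper bound in (a).

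## 3. The lower bounds

We reduce DQBF to SPS, for reachability and for co-Büchi objectives at once. Player 0 receives exactly $2^{|D_i|}$ plays in which to write down the table of $\neg f_i$, one row per play. The lost plays test these tables.

### Restating the formula

Let $Z=X\cup\{y_1,\dots,y_m\}$. By adding dummy variables and deleting trivial clauses, we may assume that $m\ge2$ and that no clause contains a literal together with its negation.

We regard an *assignment* of $U\subseteq Z$ as a set consisting of one literal for each variable of $U$. Write $g_i(a)$ for the literal of $y_i$ that the value $f_i(a)$ makes false. By contraposition, the DQBF is true if and only if there are maps $g_i$, from the assignments of $D_i$ to $\{y_i,\neg y_i\}$, such that:

> **(∗)** Every assignment of $Z$ that falsifies $\varphi$ contains $a\cup\{g_i(a)\}$ for some $i$ and some assignment $a$ of $D_i$.

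Player 1 will have one objective for each literal over $Z$, so payoffs are sets of literals.

### The gadget

A *chain of $r$ diamonds* has vertices $e_0,\dots,e_r$ and two disjoint paths of length two from each $e_{j-1}$ to $e_j$. It has $2^r$ paths from its *entry* $e_0$ to $e_r$.

Let $U\subseteq Z$, and let $L$ be a set of literals over $Z\setminus U$. The *gadget* $[L,U]$ is a chain with one diamond for each $z\in U$. The two middle vertices of that diamond are named $z$ and $\neg z$. The *values* of the gadget are the sets $L\cup a$, where $a$ is an assignment of $U$. The gadget has two versions.

- *Reachability.* The last vertex has a self-loop. The entry is a target for every objective in $L$. A vertex named $\ell$ is a target for the objective $\ell$.
- *Co-Büchi.* The last vertex has an edge back to the entry. The entry is bad for every literal over $Z\setminus U$ that is not in $L$. A vertex named $\ell$ is bad for the objective $\neg\ell$.

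Player 1's objectives have no other targets or bad vertices. Both versions have the following property.

> **(G)** The payoff of every play that enters the gadget is contained in a value. From the entry, every value can be obtained as the payoff.

For reachability, the payoffs are exactly the values. For co-Büchi, a play visits the entry infinitely often, and for each $z\in U$ it visits $z$ or $\neg z$ infinitely often. This gives the first claim. Going through the vertices named by $a$ in every round gives the payoff $L\cup a$, which is the second claim.

### The game

Let $L_i$ be the set of all literals, of both signs, over $Z\setminus(D_i\cup\{y_i\})$. The initial vertex belongs to Player 1, who chooses one of the following disjoint branches.

- **A clause test**, for each clause $C$. This is the gadget $[L,U]$, owned by Player 1, where $L=\{\neg\ell:\ell\in C\}$ and $U$ is the set of variables that do not occur in $C$. Its values are the assignments of $Z$ that falsify $C$.
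- **A domain test**, for each $i$. This is the gadget $[L_i,D_i]$, owned by Player 1. Its values are the sets $L_i\cup a$, where $a$ is an assignment of $D_i$.
- **A table**, for each $i$. This is a plain chain of $|D_i|$ diamonds owned by Player 1, followed by the gadget $[L_i,D_i\cup\{y_i\}]$ owned by Player 0. The values of this gadget are the *rows*
$$R_i(a,\ell)=L_i\cup a\cup\{\ell\},$$
where $a$ is an assignment of $D_i$ and $\ell\in\{y_i,\neg y_i\}$.

Player 0 wins exactly the plays that enter a table. For reachability, his targets are the entries of the table gadgets. For co-Büchi, his bad vertices are the entries of the tests. The game can be built in polynomial time.

Values of tests compare with rows as follows.

1. An assignment $\alpha$ of $Z$ is contained in $R_i(a,\ell)$ if and only if $a\cup\{\ell\}\subseteq\alpha$.
2. $L_i\cup a$ is contained in $R_j(b,\ell)$ if and only if $j=i$ and $b=a$.

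For (1), note that the row contains all literals over the variables outside $D_i\cup\{y_i\}$. For (2), note that if $j\ne i$, then $L_i$ contains both literals of $y_j$, whereas $R_j(b,\ell)$ contains only one.

Both inclusions in a row are strict whenever they hold. In (1), the row contains a pair of opposite literals, because $m\ge2$. In (2), the literal $\ell$ is missing from $L_i\cup a$.

**Lemma 2.** *The game has a solution if and only if the DQBF is true.*

*Proof.* ($\Leftarrow$) Let the maps $g_i$ satisfy (∗). Index the $2^{|D_i|}$ paths through the plain chain of table $i$ by the assignments $a$ of $D_i$. After path $a$, Player 0 produces the payoff $R_i(a,g_i(a))$, as (G) allows.

The payoff of a lost play is contained in a value of a test. That value is strictly contained in one of the rows produced: by (∗) and (1) for a clause test, and by (2) for a domain test. So (S) holds.

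($\Rightarrow$) Let $\sigma$ be a solution. Player 1 has no move inside a table gadget, so exactly $2^{|D_i|}$ of the $\sigma$-plays enter table $i$. For each of them, use (G) to *select* one row of table $i$ that contains its payoff.

By (G), every value of a test is the payoff of a $\sigma$-play. It is thus contained in a maximal payoff of a $\sigma$-play. A play with that payoff is won, and so it enters a table. Hence every value of a test is contained in a selected row.

Apply this to the domain tests. By (2), for each $i$ and each of the $2^{|D_i|}$ assignments $a$ of $D_i$, some row $R_i(a,\ell)$ is selected. At most $2^{|D_i|}$ rows of table $i$ are selected, so $\ell$ is unique. Call it $g_i(a)$. The selected rows are then exactly the rows $R_i(a,g_i(a))$.

Now apply it to the clause tests. By (1), we obtain (∗). ∎

By Fact D, SPS is NEXPTIME-hard for reachability and for co-Büchi objectives. Co-Büchi objectives are parity objectives, so (a) is proved. With Section 2 we also obtain:

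**Corollary.** *SPS is NEXPTIME-complete for co-Büchi objectives.*

## 4. Trees

On a tree, a strategy is a choice of one child at each inner vertex of Player 0, and there is one play for each leaf. So we can guess a strategy and check (S) in polynomial time.

For hardness, take a CNF formula without empty clauses. Player 1 has one reachability objective for each literal, and one further objective $\star$. All targets are leaves. The root belongs to Player 1. It has one child for each variable and one for each clause, all owned by Player 0.

- The vertex of a variable $z$ has two leaves. Both are won, and their payoffs are $\{z,\star\}$ and $\{\neg z,\star\}$.
- The vertex of a clause $C$ has one leaf for each $\ell\in C$. It is lost, and its payoff is $\{\ell\}$.

A strategy consists of an assignment and a choice of one literal in each clause. By (S), it is a solution exactly when every chosen literal belongs to the assignment. So a solution exists if and only if the formula is satisfiable. This proves (c) and completes the proof of the Theorem. ∎

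The two appendices are not part of the proof.

## Appendix A. Player 0's priorities must count in the parameter

The displayed FPT theorem for parity in [1, Section 3] mentions only the priorities of Player 1. Its proof, and the introduction and conclusion of [1], also count those of Player 0. The latter is the right reading, by the following adaptation of the hardness proof for generalized parity games [8].

**Proposition.** *For parity objectives and $t=1$, SPS is W[1]-hard when parameterized by the largest priority of $\Omega_1$.*

*Proof.* We reduce from the W[1]-hard problem of finding a clique of size $r$ in a simple graph on $\{1,\dots,n\}$ [9]. Take integer variables $z_1,\dots,z_r$ and the unit clauses $z_i\ge1$ and $z_i\le n$. For all $i<j$ and all non-adjacent ordered pairs $(a,b)$, including those with $a=b$, add the clause
$$(z_i\le a-1)\vee(z_i\ge a+1)\vee(z_j\le b-1)\vee(z_j\ge b+1).$$
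These clauses are satisfiable exactly when there is a clique of size $r$.

At $v_0$, Player 1 picks a clause. Player 0 then picks one of its atoms, and the play returns to $v_0$. From $v_0$, Player 1 may also move to a sink that satisfies both objectives. With $N=n+2$, the priorities are:

| vertex | $c_0$ | $c_1$ |
|---|---|---|
| atom $z_i\le a$ | $2(Ni+a)+1$ | $2i+1$ |
| atom $z_j\ge b$ | $2(Nj+b)$ | $2j$ |
| $v_0$ and the clauses | $2N(r+1)$ | $2r+2$ |
| sink | $0$ | $0$ |

Because of the sink, $\sigma$ is a solution exactly when no $\sigma$-play lies in $\Omega_1\setminus\Omega_0$.

Suppose a play lies in $\Omega_1\setminus\Omega_0$. Among the atoms it sees infinitely often, $c_0$ is least at some atom $z_i\le a$, and $c_1$ is least at some atom $z_j\ge b$. Then $Ni+a<Nj+b$ and $j\le i$. Since $0\le a,b<N$, this gives $i=j$ and $a<b$, so the two atoms contradict each other. Hence, if the clauses have a satisfying assignment, always picking an atom that it makes true is a solution.

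Conversely, suppose there is a solution. The complement of $\Omega_1\setminus\Omega_0$ is a union of two parity conditions, hence a Rabin condition. A player who can win a Rabin condition can win it with a memoryless strategy [10]. So some solution picks one fixed atom in each clause. If two of these atoms contradicted each other, Player 1 could alternate between their clauses and produce a play in $\Omega_1\setminus\Omega_0$. The chosen upper and lower bounds are therefore pairwise consistent, and so they can all be satisfied. ∎

## Appendix B. A gap in the earlier parity reduction

The counting in Lemma 2 requires that Player 1 has no move inside a table gadget. In the parity reduction of [1, arXiv version, Section 4.3.3], Player 0 should likewise be limited to $k$ valuations of the variables $Y$. However, both players move inside the loop of the sub-arena $G'_3$. Player 0 can therefore adapt his valuation to Player 1's earlier choices, and the limit is not enforced.

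In the notation of that section, take $\phi=x\vee\neg x$, $\psi=(x\vee\neg y)\wedge(\neg x\vee y)$ and $k=1$. This is a negative instance of Succinct Set Cover. In $G'_3$, let Player 0 set $y$ to the latest value of $x$. In $G'_1$, let him pick in each clause of $\psi$ the literal that is true when $y$ equals the latest value of $x$.

All lost plays lie in $G'_1$. Such a play is strictly dominated by a play in $G'_3$ if $x$ is eventually constant, and by a play in $G'_2$ otherwise. So this strategy is a solution, although the instance is negative. This observation concerns only the cited version of the argument. The theorem itself holds, by Section 3.
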